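\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{The weak Harnack inequality for De Giorgi classes\\ with arbitrary dependence on radii and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the non-negative functions in the De Giorgi classes
\[
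\frac1{|B_r|}\int_{B_{(1-\sigma)r}(y)}|\nabla(u-k)_-|^p\,dx\le\frac c{\sigma^q}\,\Lambda(y,r,k)\Big(\frac kr\Big)^p\Big(\frac{|B_r(y)\cap\{u\le k\}|}{|B_r|}\Big)^{1-\delta},
\]
which contain the minimizers of functionals with generalized Orlicz growth. We prove a weak Harnack estimate for the distribution function of $u$, with no assumption on the growth of $\Lambda$ and no a priori bound on $u$. The estimate is optimal, up to structural constants, whenever the bounds imposed on $\Lambda$ are non-decreasing in $k$. Under the hypotheses of Ciani, Henriques and Skrypnik, it gives the optimal order of their constant and of their exponent, and shows that their doubling condition can be removed exactly when $p\ge n$. It also yields a Dini-type criterion for the Harnack exponent to exceed the a priori integrability exponent.
\end{abstract}

\section{Introduction and main results}

\noindent Consider a functional $\int_\Omega\varPhi(x,|\nabla u|)\,dx$ with generalized Orlicz growth, such as the variable exponent functional, $\varPhi=v^{p(x)}$, or the double-phase functional, $\varPhi=v^p+a(x)v^q$. Its minimizers satisfy energy inequalities in which the constant depends on the radius $r$ of the ball and on the truncation level $k$, through the ratio of the supremum to the infimum of $\varPhi(\cdot,k/r)$ over the ball. If the ratio is bounded, one is in the setting of the weak Harnack inequality of DiBenedetto and Trudinger \cite{DT}. In general it is controlled only for some pairs $(r,k)$, and the Harnack constant depends on a norm of $u$. This is the supremum in \cite{Alk,BCM}, and an $L^s$-norm in \cite{HKL,BHHK} for super-solutions and in \cite{SSY2} for De Giorgi classes. Non-logarithmic conditions, which allow the ratio to be unbounded, were studied for bounded functions in \cite{SSV,SSY1}.

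\medskip
\noindent Ciani, Henriques and Skrypnik \cite{CHS} replaced the ratio by a function $\Lambda(y,r,k)$ and introduced the classes $DG^-_{p,\Lambda}(\Omega)$ of Definition \ref{def} below. They work under the following two conditions, the second with $b=1$.
\begin{itemize}
\item[$(\Lambda_s)$] For some $s\in(0,\infty]$, some non-decreasing $\lambda(\cdot)\in(0,1]$ and some non-increasing $\mu(\cdot)\ge1$,
\[
\Lambda(y,r,k)\le\mu\big((r/k)^{s_\star}\big)\quad\text{if}\quad B_{8r}(y)\subset\Omega,\quad r\le k\le\lambda(r)|B_r|^{-1/s},
\]
where $s_\star=s/(n+s)$, and $s_\star=1$ if $s=\infty$.
\item[$(\lambda_b)$] For some $b\ge0$, one has $\lambda(R)\le(R/r)^b\lambda(r)$ whenever $r\le R$.
\end{itemize}
For non-negative $u\in DG^-_{p,\Lambda}(\Omega)\cap L^s_{loc}(\Omega)$ and $B_{8\rho}(x_0)\subset\Omega$, their Theorem 1.1 states that
\begin{equation}\label{old}
\Big(\fint_{B_\rho(x_0)}u^\theta dx\Big)^{\frac1\theta}\le\frac{C_2}{\lambda(\rho)}\,e^{C_1\mu(\rho)^\beta}\Big\{\inf_{B_{\rho/2}(x_0)}u+\rho\Big\},\qquad 0<\theta<\frac1{C_1\mu(\rho)^\beta+2/s}.
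\end{equation}
The constants depend on the $L^s$-norm of $u$, and the proof gives some $\beta>\frac1{p-1}\big(1+\frac p{p/n-\delta}\big)$. This leaves open what the energy inequality implies when $\Lambda$ is not of this special form, and which features of \eqref{old} are necessary. We address both questions.

\bigskip
\noindent\textbf{Main Results.} Let $\Omega$ be a bounded domain in $\mathbb R^n$, $n\ge2$, and fix $c>0$, $q\ge p>1$ and $0\le\delta<p/n$. We call $n,p,q,c,\delta$ the \emph{data}. Infima of $u$ are essential infima.

\begin{definition}\label{def}
Let $\Lambda:\Omega\times(0,\infty)^2\to(0,\infty]$ be any function. The class $DG^-_{p,\Lambda}(\Omega)$ consists of the functions $u\in W^{1,p}_{loc}(\Omega)$ such that
\begin{equation}\label{DG}
\frac1{|B_r|}\int_{B_{(1-\sigma)r}(y)}|\nabla(u-k)_-|^p\,dx\le\frac c{\sigma^q}\,\Lambda(y,r,k)\Big(\frac kr\Big)^p\Big(\frac{|B_r(y)\cap\{u\le k\}|}{|B_r|}\Big)^{1-\delta}
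\end{equation}
whenever $B_{8r}(y)\subset\Omega$, $k>0$ and $0<\sigma<1$. Nothing is required if $\Lambda(y,r,k)=\infty$ or if the set on the right is null.
\end{definition}

\noindent In \cite{CHS} the left-hand side is written as a mean over $B_{(1-\sigma)r}(y)$. That inequality implies \eqref{DG}, so all our estimates apply to it, and the two agree up to a factor $2^n$ for $\sigma\le1/2$. We use \eqref{DG} because it is the form that minimizers satisfy; with the mean, the limit $\sigma\to1$ would impose a pointwise bound on the gradient. All claims of optimality refer to Definition \ref{def}.

\medskip
\noindent Fix a ball $B_{8\rho}(x_0)\subset\Omega$, put $r_j=2^{-j-2}\rho$ for $j\ge0$, and let $M_j:(0,\infty)\to[1,\infty]$ be any Borel functions with
\begin{equation}\label{M}
\Lambda(y,r,k)\le M_j(k)^{p-1}\qquad\text{for}\quad y\in B_{2\rho}(x_0),\quad r_j\le r\le2r_j,\quad k>0.
\end{equation}
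An energy inequality at one radius carries some information at the other radii. To account for this we introduce the envelope
\begin{equation}\label{env}
M^*_j(k)=\inf_{l\ge0}a_{jl}M_l(k),\qquad
a_{jl}=\begin{cases}2^{\,l-j}&\text{if }l\ge j,\\ 2^{(j-l)\frac{n-p}{p-1}}&\text{if }l<j,\end{cases}
\end{equation}
where only the indices $l\ge j$ are admitted if $p>n$. Note that $1\le M_j^*\le M_j$. At the radius $r_j$, the distance between two levels $k<k'$ is measured by
\[
D_j(k,k')=\int_k^{k'}\frac{dh}{h\,M_j^*(h)}.
\]

\begin{theorem}\label{th1}
There are $C_0\ge2$ and $\tau\in(0,1)$, depending only on the data, with the following property. Let $u\in DG^-_{p,\Lambda}(\Omega)$ be non-negative, let \eqref{M} hold, and suppose that $J\ge1$ and
\[
\inf_{B_{\rho/2}(x_0)}u<k_0<k_1<\dots<k_J,\qquad D_j(k_j,k_{j+1})\ge C_0\quad\text{for }0\le j<J.
\]
Then
\begin{equation}\label{main}
|B_\rho(x_0)\cap\{u\ge k_J\}|\le C_0\,2^{-\tau J}\,|B_\rho|.
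\end{equation}
If $p>n$, then moreover $u<k_1$ almost everywhere in $B_\rho(x_0)$.
\end{theorem}

\noindent For constant $\Lambda$ the levels may be taken in geometric progression, and \eqref{main} is the classical power decay. The next theorem shows that $D_j$ is the right distance in general.

\begin{theorem}\label{th2}
There is $\varepsilon=\varepsilon(n,p)>0$ with the following property. Let $0<k_0<\dots<k_J$, with $J=1$ if $p>n$. Suppose that all the functions $M_l$ are non-decreasing on $[k_0,\infty)$ and that
\[
D_j(k_j,k_{j+1})\le\varepsilon\quad\text{for }0\le j<J.
\]
Put $\Lambda(y,r,k)=\min\{M_l(k)^{p-1}:r_l\le r\le4r_l\}$ for $r\le\rho$, so that \eqref{M} holds. Then the class $DG^-_{p,\Lambda}(B_{8\rho}(x_0))$ with $c=1$, $q=p$, $\delta=0$ contains a Lipschitz function $u$ with $k_0\le u\le k_J$ and
\[
\inf_{B_{\rho/2}(x_0)}u=k_0,\qquad u=k_J\ \text{ in }B_{2^{-J-1}\rho}(x_0).
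\]
\end{theorem}

\noindent Passing from $\varepsilon$ to $C_0$ amounts to multiplying $\Lambda$ by a structural constant. Thus the two theorems match up to the value of $c$ and, for $p\le n$, up to the rate of decay, which lies between $2^{-nJ}$ and $2^{-\tau J}$. We do not determine these numerical values.

\medskip
\noindent We now return to the setting of \cite{CHS}, and write
\[
m=\inf_{B_{\rho/2}(x_0)}u+\rho,\qquad d=\|u\|_{L^s(B_{2\rho}(x_0))},\qquad K(r)=\frac{\lambda(r)}{(4r)^{n/s}},\qquad\kappa(r)=\mu(r)^{\frac1{p-1}}+b.
\]

\begin{theorem}\label{th3}
Let $u\in DG^-_{p,\Lambda}(\Omega)$ be non-negative, let $B_{8\rho}(x_0)\subset\Omega$, and assume $(\Lambda_s)$ and $(\lambda_b)$. The following statements hold with a constant $C$ that depends only on the data.
\begin{itemize}
\item[(i)] For $m\le N\le K(\rho)$,
\begin{equation}\label{gauge}
\frac{|B_\rho(x_0)\cap\{u\ge N\}|}{|B_\rho|}\le C\exp\Big(-\frac1C\int_m^N\frac{dk}{k\,\kappa((\rho/k)^{s_\star})}\Big).
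\end{equation}
\item[(ii)] For $0<\theta\le(C\kappa(\rho)+1/s)^{-1}$, and for all $0<\theta\le s$ if $p>n$,
\begin{equation}\label{new}
\Big(\fint_{B_\rho(x_0)}u^\theta dx\Big)^{\frac1\theta}\le e^{C(\kappa(\rho)+1/s)}\Big(1+\frac d{\lambda(\rho)}\Big)\Big\{\inf_{B_{\rho/2}(x_0)}u+\rho\Big\}.
\end{equation}
\item[(iii)] If $p\ge n$ and $B_{32\rho}(x_0)\subset\Omega$, then (i) and (ii) hold without condition $(\lambda_b)$, with $\kappa=\mu^{1/(p-1)}$.
\end{itemize}
\end{theorem}

\noindent In Section \ref{sharp} we show that the power $1/(p-1)$ and the factor $d/\lambda(\rho)$ in \eqref{new} cannot be improved. For $p\le n$, the same is true of the order of $\theta$ in $\mu$, and of \eqref{gauge} for every function $\mu$. For $p<n$, statement (iii) is false.

\medskip
\noindent The exponent in \eqref{old} tends to zero with $s$. When $\mu$ is bounded, this loss can be avoided precisely under a Dini-type condition on $\lambda$.

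\begin{theorem}\label{th4}
Under the hypotheses of Theorem \ref{th3}, let $\mu$, and hence $\kappa$, be constant. There is $C$, depending only on the data, such that the following holds if $s\le\theta_*:=1/(C\kappa)$.
\begin{itemize}
\item[(i)] If $m\le K(\rho)$, then, whatever the value of $d$,
\[
\Big(\fint_{B_\rho(x_0)}u^{\theta_*}dx\Big)^{1/\theta_*}\le e^{C\kappa}\,m.
\]
\item[(ii)] If $\rho\le1$ and $\int_0\lambda(r)^s\frac{dr}r=\infty$, then, whatever the value of $m$, for $d<\infty$ we have
\[
\Big(\fint_{B_\rho(x_0)}u^{\theta_*}dx\Big)^{1/\theta_*}\le e^{C\kappa}\Big(\frac\rho{\rho_*}\Big)^{n/s}m,\qquad\text{where}\quad\int_{\rho_*}^\rho\lambda(r)^s\frac{dr}r=C(1+d^s).
\]
\item[(iii)] If $\int_0\lambda(r)^s\frac{dr}r<\infty$, there is a family of functions that satisfy the hypotheses in $\Omega=B_{8\rho}(x_0)$ with $c=\mu=1$, along which $m$ and $d$ stay bounded, and which is unbounded in $L^\theta(B_\rho(x_0))$ for every $\theta>s$.
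\end{itemize}
\end{theorem}

\noindent In particular, in the logarithmic case $\lambda\equiv\mu\equiv1$, Theorems \ref{th3} and \ref{th4} together give a weak Harnack inequality whose exponent depends neither on $s$ nor on the norm of $u$.

\medskip
\noindent Let us explain the difficulty in Theorem \ref{th1}. The covering argument of \cite{DT} needs each level to be controlled at all small radii. The local clustering lemma \cite{DGV}, used in \cite{SSY2,CHS}, needs the highest level to be controlled at the radius $\rho$. Neither is available for a general $\Lambda$. Instead, we use the levels between $k_j$ and $k_{j+1}$ to show that $\{u\ge k_{j+1}\}$ has small $(n-\tau)$-dimensional Hausdorff content in each cube of size $r_j$. A very small cube of the covering may have to wait for many levels before it can be treated again, and the smallness of the content compensates for this. Moreover, the radius that realizes \eqref{env} changes with the level. We therefore replace the usual gradient bound by a fractional estimate on mean oscillations (Lemma \ref{multi}).

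\begin{remark}
Harnack inequalities written as an integral over the levels were obtained by Julin \cite{Jul} for equations in non-divergence form. The power $1/(p-1)$ already occurs in De Giorgi's measure-shrinking argument, see \cite[Lemma 2.3]{CHS}. The averaging of truncations in Lemma \ref{cut} is modelled on Maz'ya's level-set formula for capacity \cite[Section 2.2]{Maz}. The covering in Section \ref{proof1} follows the standard comparison of capacity with Hausdorff content, as in \cite[Section 5]{HK}, and the path counting in Lemma \ref{multi} is a standard proof of the discrete isoperimetric inequality. Examples showing that a norm of $u$ must enter the constant were given in \cite{HKL,BHHK}. Our examples concern the classes $DG^-_{p,\Lambda}$; super-solutions of a particular equation may satisfy better estimates, as they do in \cite{BHHK}.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{aux} contains a De Giorgi-type lemma at a single radius and the oscillation estimate that combines all radii. In Section \ref{sec3} we prove a result on the expansion of positivity and Theorems \ref{th1} and \ref{th2}. Section \ref{sec4} is devoted to Theorems \ref{th3} and \ref{th4} and their optimality. Applications to functionals are given in Section \ref{appl}.

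\section{Auxiliary Results}\label{aux}

The letter $\gamma$ stands for positive constants that depend only on the data; in particular they are independent of $s$, $\Lambda$ and $u$. Until the end of Section \ref{proof1}, $u$ is a non-negative member of $DG^-_{p,\Lambda}(\Omega)$ and \eqref{M} holds. We put $p'=p/(p-1)$ and
\[
I_j(k,k')=\int_k^{k'}\frac{dh}{hM_j(h)},\qquad\text{so that}\qquad I_j(k,k')\le D_j(k,k')\le\log\frac{k'}k .
\]
Both $I_j(k,k')$ and $D_j(k,k')$ are understood to be zero if $k'\le k$.

Let $\mathcal Q_j$ be the family of cubes of diameter $r_j/2$, with edges parallel to the axes, that are contained in $B_{2\rho}(x_0)$. For a cube $Q$, let $\mathcal D_i(Q)$ be the family of its $2^{ni}$ dyadic subcubes of generation $i$. If $Q\in\mathcal Q_j$, then $\mathcal D_i(Q)\subset\mathcal Q_{j+i}$. We fix a median $g_Q$ of $u$ on $Q$; thus each of the sets $\{u\le g_Q\}$ and $\{u\ge g_Q\}$ fills at least half of $Q$.

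\subsection{Classical inequalities}

Let $S$ be a ball, a cube, or the union of two equal cubes with a common face. Let $v\in W^{1,1}(S)$ have mean $v_S$. By Poincar\'e's inequality,
\begin{equation}\label{poi}
\min\big\{|S\cap\{v=0\}|,\,|S\cap\{v=1\}|\big\}\le\int_S|v-v_S|\,dx\le\gamma\diam(S)\int_S|\nabla v|\,dx.
\end{equation}
If $S$ is a ball and $v$ vanishes on at least half of it, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{sob}
|S\cap\{v=1\}|^{1-\frac1n}\le\gamma\int_S|\nabla v|\,dx.
\end{equation}
For $p>n$ we have Morrey's inequality $(\osc_{B_r}v)^p\le\gamma r^{p-n}\int_{B_r}|\nabla v|^pdx$. Finally, if $0\le Y_{i+1}\le AB^iY_i^{1+\eta}$ with $A,B>1$ and $\eta>0$, and if $Y_0\le A^{-1/\eta}B^{-1/\eta^2}$, then $Y_i\to0$; see \cite[Chapter 2, Lemma 4.7]{LU}.

\subsection{A De Giorgi-type lemma at a single radius}

We first build a truncation that gives each level the weight $dh/(hM_j(h))$.

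\begin{lemma}\label{cut}
Let $y\in B_{2\rho}(x_0)$, $r=r_j\le R<R'\le2r$ and $0<k<k'$. Assume that $H=I_j(k,k')>0$ and $|B_{R'}(y)\cap\{u\le k\}|>0$. There is a non-decreasing Lipschitz function $f$, equal to $0$ on $[0,k]$ and to $1$ on $[k',\infty)$, such that
\[
\int_{B_R(y)}|\nabla f(u)|^pdx\le\gamma\Big(\frac r{R'-R}\Big)^qr^{n-p}\max\{H^{1-p},H^{-p}\}\sup_{k\le h\le k'}\Big(\frac{|B_{R'}(y)\cap\{u\le h\}|}{r^n}\Big)^{1-\delta}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,H/2\}$ and $E=(e^\eta k,k')$. Then $H':=I_j(e^\eta k,k')\ge H-\eta\ge H/2$. Define
\[
f(t)=\frac1{H'}\int_E\min\Big\{1,\Big(1+\frac1\eta\log\frac th\Big)_+\Big\}\frac{dh}{hM_j(h)}.
\]
This function takes the required values. H\"older's inequality for the measure $dh/h$ gives
\[
f'(t)^p=\Big(\frac1{\eta H't}\int_{E\cap(t,e^\eta t)}\frac{dh}{hM_j(h)}\Big)^p\le\frac{e^p}{\eta(H')^p}\int_{E\cap(t,\infty)}\frac{dh}{h^{p+1}M_j(h)^p}.
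\]
Hence, by Fubini's theorem,
\[
\int_{B_R(y)}|\nabla f(u)|^pdx\le\frac{e^p}{\eta(H')^p}\int_E\Big(\int_{B_R(y)}|\nabla(u-h)_-|^pdx\Big)\frac{dh}{h^{p+1}M_j(h)^p}.
\]
The levels with $M_j(h)=\infty$ do not contribute. For the others we estimate the inner integral by \eqref{DG} on $B_{R'}(y)$ and by \eqref{M}. The integral that remains is $\int_E\frac{dh}{hM_j(h)}=H'$, and the claim follows.
\end{proof}

\begin{lemma}\label{single}
There is $H_0$, depending only on the data, such that for all $Q\in\mathcal Q_j$ and $k>0$:
\begin{itemize}
\item[(i)] if $|Q\cap\{u\le k\}|>0$, then $I_j(k,g_Q)\le H_0$;
\item[(ii)] if $p>n$ and $|Q\cap\{u\ge k\}|>0$, then $I_j(g_Q,k)\le H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=r_j$. All balls are concentric with $Q$.

(i) We may suppose that $I_j(k,g_Q)=H+1$ with $H\ge1$. Choose levels $h_0>h_1>\dots>k$ with $I_j(k,h_i)=2^{-i}$, and put
\[
R_i=(1+2^{-i-1})r,\qquad Y_i=r^{-n}|B_{R_i}\cap\{u\le h_i\}|.
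\]
The sequence $Y_i$ is non-increasing and, by hypothesis, has a positive lower bound.

Apply Lemma \ref{cut} to the levels $h_0<g_Q$ and the radii $R_0<2r$. The function $f(u)$ vanishes on $\{u\le h_0\}$ and equals $1$ on half of $Q$. Thus \eqref{poi} on $B_{R_0}$ and H\"older's inequality give $Y_0\le\gamma(H^{1-p}Y_0^{-\delta})^{1/p}$, that is,
\begin{equation}\label{Y0}
Y_0^{p+\delta}\le\gamma H^{1-p}.
\end{equation}
Suppose that $H$ is so large that $Y_0\le|B_1|/2$. Apply Lemma \ref{cut} to the levels $h_{i+1}<h_i$ and the radii $R_{i+1}<R_i$. The function $v=1-f(u)$ vanishes outside $\{u<h_i\}$, so \eqref{sob} on $B_{R_{i+1}}$ and H\"older's inequality give
\[
Y_{i+1}^{1-\frac1n}\le\gamma\,2^{i(1+\frac qp)}\,Y_i^{1-\frac1p}\max\big\{Y_i^{1-\delta},Y_{i+1}^{1-\delta}\big\}^{\frac1p}.
\]
For $\delta\le1$ and for $\delta>1$ this reads, respectively,
\[
Y_{i+1}^{1-\frac1n}\le\gamma2^{i(1+\frac qp)}Y_i^{1-\frac\delta p}\qquad\text{and}\qquad Y_{i+1}^{1-\frac1n+\frac{\delta-1}p}\le\gamma2^{i(1+\frac qp)}Y_i^{1-\frac1p}.
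\]
In both cases the exponent on the left is positive, and the one on the right exceeds it by $\frac1n-\frac\delta p>0$. If $H$ were larger than a constant depending on the data, \eqref{Y0} and the iteration lemma would give $Y_i\to0$, a contradiction.

(ii) Let $g_Q<h<k$ with $H=I_j(h,k)\ge1$, and apply Lemma \ref{cut} to the levels $h<k$ and the radii $r<2r$. The supremum there is at most $\gamma$, because $u\le h$ on half of $Q$. The function $f(u)$ takes each of the values $0$ and $1$ on a subset of $Q$ of positive measure. Morrey's inequality gives $1\le\gamma H^{1-p}$, and it remains to let $h\downarrow g_Q$.
\end{proof}

\subsection{An oscillation estimate that combines all radii}

\begin{lemma}\label{multi}
Define $\tau$ by $\frac1{3\tau}=2+\frac{p+\delta}{p-1}$. Let $Q\in\mathcal Q_j$, $0<k<k'$ and $H=D_j(k,k')\ge2$. There is a measurable function $w$ with $0\le w\le1$, equal to $0$ on $\{u\le k\}$ and to $1$ on $\{u\ge k'\}$, such that
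\begin{equation}\label{nik}
\sum_{Q'\in\mathcal D_i(Q)}\int_{Q'}|w-w_{Q'}|\,dx\le\gamma\,(2^iH)^{-3\tau}|Q|.
\end{equation}
Here $i\ge0$ is arbitrary if $p\le n$, and $i=0$ if $p>n$.
\end{lemma}

\begin{proof}
For $h>0$ and a set $S$, put
\[
v_h=\min\Big\{1,\Big(\frac{2u}h-1\Big)_+\Big\},\qquad\vartheta_h(S)=\frac{|S\cap\{h/2<u<h\}|}{|S|},\qquad O_h(S)=\fint_S|v_h-(v_h)_S|\,dx.
\]
In the first two steps we fix $h$ and $l$ with $M:=M_l(h)<\infty$, and omit the subscript $h$. By \eqref{DG} with $\sigma=1/2$, for $y\in B_{2\rho}(x_0)$,
\begin{equation}\label{en}
\int_{B_{r_l}(y)}|\nabla v|^pdx\le\gamma M^{p-1}r_l^{n-p}\Big(\frac{|B_{2r_l}(y)\cap\{u\le h\}|}{r_l^n}\Big)^{1-\delta}.
\end{equation}

\emph{Step 1: cubes that are larger than the radius.} We claim that if $Q'\in\mathcal Q_t$, $t\le l$ and $T=2^{l-t}$, then
\begin{equation}\label{front}
O(Q')\le\gamma\big(TM\vartheta(Q')\big)^{3\tau}.
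\end{equation}
Write $O(Q')=8\nu$, where we may assume $\nu>0$, and let $X$ be the fraction of $Q'$ on which $v=1$. Since $O(Q')\le2\min\{v_{Q'},1-v_{Q'}\}$, we have $X+\vartheta(Q')\ge4\nu$ and $1-X\ge4\nu$. If $\vartheta(Q')\ge2\nu$, then \eqref{front} is clear. So assume $X\ge2\nu$.

Divide $Q'$ into $T^n$ cubes of $\mathcal Q_l$. Call one of them \emph{high} if $v=1$ on a fraction at least $\nu$ of it, and \emph{low} if $v<1$ on a fraction at least $\nu$ of it. Every cube is high or low, possibly both, and there are at least $\nu T^n$ cubes of each kind. A \emph{front cube} is a high cube that is low or shares a face with a low cube.

Join each high cube to each low cube by the lattice path that adjusts the coordinates one after another. The last high cube on such a path is a front cube. A given cube lies on at most $nT^{n+1}$ of the paths, because lying on a prescribed leg of a path fixes $n-1$ of the $2n$ coordinates of its endpoints. So there are at least $\nu^2T^{n-1}/n$ front cubes.

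For each front cube, let $S$ be its union with one equal or adjacent low cube. Either $\vartheta(S)\ge\nu/4$, or each of the sets $\{v=0\}$ and $\{v=1\}$ fills a fraction at least $\nu/4$ of $S$. In the second case \eqref{poi}, H\"older's inequality and \eqref{en}, centred at the front cube, give
\[
\nu\le\gamma r_l\fint_S|\nabla v|\,dx\le\gamma\,\nu^{-\delta/p}\big(M\vartheta(S)\big)^{1/p'}.
\]
In both cases $M\vartheta(S)\ge\gamma^{-1}\nu^{(p+\delta)/(p-1)}$. Each small cube lies in at most $2n+1$ of the sets $S$. Summing over the front cubes we get $TM\vartheta(Q')\ge\gamma^{-1}\nu^{1/(3\tau)}$, which is \eqref{front}.

\smallskip
\emph{Step 2: one level.} Let $P_i=2^{-ni}\sum_{Q'\in\mathcal D_i(Q)}O(Q')$. We claim that, for each index $l$ admitted in \eqref{env},
\begin{equation}\label{Pi}
P_i\le\gamma\big(2^{-i}a_{jl}M\vartheta(Q)\big)^{3\tau}.
\end{equation}
For $l\ge j+i$ this follows from \eqref{front} and Jensen's inequality. The case $l<j+i$ occurs only for $p\le n$. Then $\delta<1$, and the last factor in \eqref{en} is at most $\gamma$. By \eqref{poi} and H\"older's inequality,
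\[
P_i\le\gamma\,r_{j+i}\Big(\fint_Q|\nabla v|^pdx\Big)^{1/p}\vartheta(Q)^{1/p'}.
\]
If $j\le l<j+i$, we sum \eqref{en} over the centres of the cubes of $\mathcal D_{l-j}(Q)$ and find $\fint_Q|\nabla v|^p\le\gamma M^{p-1}r_l^{-p}$. Thus $P_i\le\gamma2^{l-j-i}(M\vartheta(Q))^{1/p'}$. If $l<j$, one ball suffices, and
\[
\fint_Q|\nabla v|^pdx\le\gamma M^{p-1}r_l^{n-p}r_j^{-n}=\gamma(a_{jl}M)^{p-1}r_j^{-p}.
\]
Thus $P_i\le\gamma2^{-i}(a_{jl}M\vartheta(Q))^{1/p'}$. In both cases \eqref{Pi} holds with the exponent $1/p'$. Since $P_i\le1$ and $3\tau\le1/p'$, it also holds as stated.

\smallskip
\emph{Step 3: averaging over the levels.} Let $H'=D_j(2k,k')$, so that $H'\ge H-\log2\ge H/2$. Let $\omega$ be the probability measure $dh/(H'hM_j^*(h))$ on $(2k,k')$, and put $w=\int v_h\,d\omega(h)$. This function takes the required values. Take the infimum over $l$ in \eqref{Pi}, integrate in $\omega$, and use Jensen's inequality. The left-hand side of \eqref{nik} is then at most
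\[
\gamma|Q|\Big(2^{-i}\int M_j^*(h)\vartheta_h(Q)\,d\omega(h)\Big)^{3\tau}\le\gamma|Q|\Big(\frac{2^{-i}}{H'}\int_0^\infty\vartheta_h(Q)\frac{dh}h\Big)^{3\tau}.
\]
By Fubini's theorem the last integral is at most $\log2$.
\end{proof}

\noindent As a first consequence, there is $H_1$, depending only on the data, such that
\begin{equation}\label{med}
D_j(g_Q,g_{Q'})\le H_1\quad\text{and}\quad D_j(g_{Q'},g_Q)\le H_1\qquad\text{for }Q\in\mathcal Q_j,\ Q'\in\mathcal D_1(Q).
\end{equation}
Indeed, let $0<k<k'$ lie between the two medians, with $D_j(k,k')\ge2$. Each of the sets $\{w=0\}$ and $\{w=1\}$ fills a fraction at least $2^{-n-1}$ of $Q$. The first inequality in \eqref{poi} needs no regularity, and together with \eqref{nik} for $i=0$ it gives $D_j(k,k')\le\gamma$.

\section{The Weak Harnack Inequality: proof of Theorems \ref{th1} and \ref{th2}}\label{sec3}

\subsection{Expansion of Positivity}

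At the largest radius, Lemma \ref{single} remains true with the envelope in place of $M_0$.

\begin{proposition}\label{exp}
Let $H_2=2(H_0+H_1)$, $Q\in\mathcal Q_0$ and $k>0$.
\begin{itemize}
\item[(i)] If $|Q\cap\{u\le k\}|>0$, then $D_0(k,g_Q)\le H_2$.
\item[(ii)] If $p>n$ and $|Q\cap\{u\ge k\}|>0$, then $D_0(g_Q,k)\le H_2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $Q_i\in\mathcal D_i(Q)$ be nested cubes shrinking to a density point of $Q\cap\{u\le k\}$, and write $g_i=g_{Q_i}$. Each $Q_i$ meets $\{u\le k\}$ in a set of positive measure, and $g_i\le k$ for large $i$.

Given $h\in(k,g_0)$, let $i$ be the first index with $g_{i+1}\le h$. Then $h<g_l$ for all $l\le i$. For $l>i$ we have $2^lM_l\ge2^iM_i^*$. Therefore
\[
\frac1{M_0^*(h)}=\sup_{l\ge0}\frac{2^{-l}}{M_l(h)}\le\sum_{l=0}^\infty2^{-l}\Big(\frac{\mathbf 1_{(k,g_l)}(h)}{M_l(h)}+\frac{\mathbf 1_{[g_{l+1},g_l)}(h)}{M_l^*(h)}\Big).
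\]
Integrating against $dh/h$ and using Lemma \ref{single}(i) and \eqref{med}, we obtain
\[
D_0(k,g_0)\le\sum_{l=0}^\infty2^{-l}\big(I_l(k,g_l)+D_l(g_{l+1},g_l)\big)\le H_2.
\]

(ii) Let the cubes shrink to a density point of $Q\cap\{u\ge k\}$, and for $h\in(g_0,k)$ let $i$ be the first index with $g_{i+1}\ge h$. The same computation, with Lemma \ref{single}(ii), gives
\[
D_0(g_0,k)\le\sum_{l=0}^\infty2^{-l}\big(I_l(g_l,k)+D_l(g_l,g_{l+1})\big)\le H_2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{proof1}

The ball $B_\rho(x_0)$ is covered by at most $\gamma$ cubes of $\mathcal Q_0$. Fix one of them and call it $Q^0$.

\smallskip
\emph{Step 1: bounds on the medians.} Some cube of $\mathcal Q_0$ meets $\{u\le k_0\}$ in a set of positive measure. Join it to $Q^0$ by a chain of at most $L=L(n)$ cubes of $\mathcal Q_0$ in which consecutive cubes share more than half of their volume. If $k\ge k_0$ is at least the median on one cube of the chain, then $\{u\le k\}$ has positive measure in the next cube. Repeated use of Proposition \ref{exp}(i) gives
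\begin{equation}\label{chain}
D_0(k_0,g_{Q^0})\le LH_2.
\end{equation}
We require $C_0>(L+1)H_2+H_1$. If $p>n$ and $|Q^0\cap\{u\ge k_1\}|>0$, then Proposition \ref{exp}(ii) and \eqref{chain} give $D_0(k_0,k_1)<C_0$, contrary to the hypothesis. This proves the theorem for $p>n$.

From now on $p\le n$. We have
\begin{equation}\label{medj}
g_Q<k_j\qquad\text{for all }Q\in\mathcal D_j(Q^0),\quad1\le j\le J.
\end{equation}
For $j=1$ this holds because $D_0(k_0,g_Q)\le LH_2+H_1<C_0$, by \eqref{chain} and \eqref{med}. If it holds for $Q\in\mathcal D_j(Q^0)$ with $j<J$, and $Q'\in\mathcal D_1(Q)$, then $D_j(k_j,g_{Q'})\le H_1<C_0$, and so $g_{Q'}<k_{j+1}$.

\smallskip
\emph{Step 2: a covering of small content.} Let $Q\in\mathcal D_j(Q^0)$, $1\le j<J$, and let $w$ be given by Lemma \ref{multi} for the levels $k_j<k_{j+1}$. By \eqref{medj}, $w_Q\le1/2$. For $i\ge0$, let $\mathcal F_i$ consist of the cubes $Q'\in\mathcal D_{i+1}(Q)$ whose dyadic parent $\widehat Q'$ satisfies
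\[
|w_{Q'}-w_{\widehat Q'}|\ge\tfrac12(1-2^{-\tau})\,2^{-\tau i}.
\]
These thresholds add up to $1/2$. For almost every $x\in Q\cap\{u\ge k_{j+1}\}$, the means of $w$ over the dyadic cubes containing $x$ tend to $1$. Hence the cubes of $\bigcup_i\mathcal F_i$ cover $Q\cap\{u\ge k_{j+1}\}$ up to a null set. By \eqref{nik},
\[
\sum_{Q'\in\mathcal F_i}|Q'|\le\gamma2^{\tau i}\sum_{S\in\mathcal D_i(Q)}\int_S|w-w_S|\,dx\le\gamma\,C_0^{-3\tau}2^{-2\tau i}|Q|.
\]
Thus, if $C_0$ is large enough in terms of the data,
\begin{equation}\label{content}
\sum_{i=0}^\infty\sum_{Q'\in\mathcal F_i}2^{\tau(i+1)}|Q'|\le|Q|.
\end{equation}

\emph{Step 3: iteration.} We claim that
\[
|Q\cap\{u\ge k_J\}|\le2^{\tau(j-J)}|Q|\qquad\text{for all }Q\in\mathcal D_j(Q^0),\quad j\ge1.
\]
This is trivial for $j\ge J$. Let $j<J$ and assume the claim for all later generations. Since $k_J\ge k_{j+1}$ and $\mathcal F_i\subset\mathcal D_{j+i+1}(Q^0)$, Step 2 and \eqref{content} give
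\[
|Q\cap\{u\ge k_J\}|\le\sum_{i=0}^\infty\sum_{Q'\in\mathcal F_i}2^{\tau(j+i+1-J)}|Q'|\le2^{\tau(j-J)}|Q|.
\]
The claim follows by downward induction. We use it for $j=1$ and sum over $Q$ and $Q^0$. After a last increase of $C_0$, this is \eqref{main}.\qed

\subsection{Proof of Theorem \ref{th2}}

We take $x_0=0$ and begin with a criterion for radial functions.

\begin{lemma}\label{rad}
Let $u\ge0$ be Lipschitz in $\mathbb R^n$, radial and radially non-increasing, and let $k,r,E>0$. Suppose that
\begin{equation}\label{crit}
|\nabla u|^{p-1}\le E\Big(\frac kr\Big)^{p-1}\Big(1+\frac{r^{n-1}}{|x|^{n-1}}\Big)\quad\text{a.e. in }\{u<k\}.
\end{equation}
Then, for all $y\in\mathbb R^n$ and $0<\sigma<1$,
\[
\int_{B_{(1-\sigma)r}(y)}|\nabla(u-k)_-|^pdx\le\frac{\gamma(n)E}\sigma\Big(\frac kr\Big)^p|B_r(y)\cap\{u<k\}|.
\]
\end{lemma}

\begin{proof}
Let $v=(k-u)_+$, $A=B_r(y)\cap\{u<k\}$ and $V=(1+r^{n-1}|x|^{1-n})\,x/|x|$. By \eqref{crit}, $|\nabla v|^p\le E(k/r)^{p-1}V\cdot\nabla v$. The field $V$ is locally integrable, and its distributional divergence is a non-negative measure. Let $\zeta$ be a cut-off function between $B_{(1-\sigma)r}(y)$ and $B_r(y)$ with $|\nabla\zeta|\le1/(\sigma r)$. Then $\int V\cdot\nabla(\zeta v)\,dx\le0$, and so
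\[
\int\zeta\,V\cdot\nabla v\,dx\le\frac k{\sigma r}\int_A|V|\,dx.
\]
It remains to see that $\int_A|V|\,dx\le\gamma(n)|A|$. If $A$ does not meet $B_{r/2}(0)$, then $|V|\le1+2^{n-1}$ on $A$. Otherwise $u<k$ outside $B_{r/2}(0)$, so $|A|\ge|B_r|/2$, while $\int_{B_r(y)}|V|\,dx\le\gamma(n)r^n$.
\end{proof}

\noindent For $0\le j<J$ and $k_j\le h\le k_{j+1}$, define
\[
t(h)=2r_j-r_j\Big[\frac{D_j(k_j,h)}{2\varepsilon}+\Big(1-\frac{D_j(k_j,k_{j+1})}{2\varepsilon}\Big)\frac{h-k_j}{k_{j+1}-k_j}\Big].
\]
This is a decreasing bi-Lipschitz map of $[k_0,k_J]$ onto $[2^{-J-1}\rho,\rho/2]$. Let $u(x)=t^{-1}(|x|)$, extended by $k_J$ near the origin and by $k_0$ outside $B_{\rho/2}$. Almost everywhere in the annulus $r_j<|x|<2r_j$ we have $|\nabla u|\le2\varepsilon uM_j^*(u)/r_j$.

Now let $r_l\le r\le4r_l$ and $k>k_0$, with $M_l(k)<\infty$. On the part of that annulus where $u<k$, monotonicity gives $M_j^*(u)\le a_{jl}M_l(k)$. (If $p>n$, then $j=0$ and every $l$ is admitted.) Moreover,
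\[
\frac{a_{jl}}{r_j}=\frac1{r_l}\max\Big\{1,\Big(\frac{r_l}{r_j}\Big)^{\frac{n-1}{p-1}}\Big\}\le\frac4r\max\Big\{1,\Big(\frac{2r}{|x|}\Big)^{\frac{n-1}{p-1}}\Big\}.
\]
So \eqref{crit} holds with $E=2^{n-1}(8\varepsilon M_l(k))^{p-1}$. For small $\varepsilon(n,p)$, Lemma \ref{rad} gives \eqref{DG} with $c=1$, $q=p$, $\delta=0$ and $M_l(k)^{p-1}$ in place of $\Lambda$. For $k\le k_0$ the left-hand side of \eqref{DG} vanishes.\qed

\section{Condition $(\Lambda_s)$: proof of Theorems \ref{th3} and \ref{th4}}\label{sec4}

We write $K=K(\rho)$ and $F(N)=|B_\rho(x_0)\cap\{u\ge N\}|/|B_\rho|$. For $t\ge1$ let
\[
M(t)=\kappa(t^{-s_\star}),\qquad\psi(t)=\int_1^t\frac{d\xi}{\xi M(\xi)}.
\]
The function $M$ is non-decreasing and $M\ge1+b$, so
\begin{equation}\label{psi}
(1+b)\big(\psi(t')-\psi(t)\big)\le\log(t'/t)\qquad\text{for }t'\ge t\ge1.
\end{equation}
Let $r_j\le r\le2r_j$. From $|B_r|\le(4r_j)^n$ and $(\lambda_b)$ we get $\lambda(r)|B_r|^{-1/s}\ge K(r_j)\ge2^{(j+2)(n/s-b)}K$. By $(\Lambda_s)$, condition \eqref{M} therefore holds with
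\begin{equation}\label{window}
M_j(k)=M(k/r_j)\quad\text{for }\rho\le k\le2^{(j+2)(n/s-b)}K,\qquad M_j(k)=\infty\quad\text{otherwise}.
\end{equation}

\subsection{Proof of Theorem \ref{th3}}

(i) The integral in \eqref{gauge} equals $\Psi=\psi(N/\rho)-\psi(m/\rho)$. Let $J$ be the largest integer with $J(C_0+2)+4\le\Psi$. If $J<1$, then \eqref{gauge} holds for large $C$. Otherwise put $t_0=4m/\rho$, and define $t_j$ and $k_j$ for $0\le j\le J$ by
\[
\psi(t_j)=\psi(t_0)+j(C_0+1),\qquad k_j=r_jt_j.
\]
By \eqref{psi}, $\psi(t_0)\le\psi(m/\rho)+2$. So the $t_j$ exist, and $\psi(t_J)\le\psi(N/\rho)-(J+2)$. Using \eqref{psi} again, we get $t_{j+1}>2t_j$ and
\[
m=k_0<k_1<\dots<k_J\le2^{-b(J+2)}N.
\]
These levels lie in the range \eqref{window} for each $j\le J$, and
\[
D_j(k_j,k_{j+1})\ge I_j(k_j,k_{j+1})=\psi(t_{j+1}/2)-\psi(t_j)\ge C_0.
\]
Theorem \ref{th1} gives $F(N)\le F(k_J)\le C_02^{-\tau J}$, which proves \eqref{gauge}. It also gives
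\begin{equation}\label{zero}
F(N)=0\qquad\text{if }p>n\text{ and }\Psi\ge C_0+6.
\end{equation}

(ii) Write $\kappa=\kappa(\rho)$. For $k\le K$ we have $(\rho/k)^{s_\star}\ge\rho$, so $\Psi\ge\kappa^{-1}\log(N/m)$. By (i), $F(N)\le\gamma(m/N)^{2\theta_0}$ for $m\le N\le K$, with $\theta_0=1/(\gamma\kappa)$. Integration in $N$ gives
\begin{equation}\label{trunc}
\fint_{B_\rho(x_0)}\min\{u,K\}^{\theta_0}dx\le\gamma m^{\theta_0},\qquad\text{and hence}\qquad F(K)\le\gamma(m/K)^{\theta_0}.
\end{equation}
Both bounds are trivial if $K<m$. By the definition of $K$,
\begin{equation}\label{Ls}
\Big(\fint_{B_\rho(x_0)}u^sdx\Big)^{1/s}\le\gamma^{1/s}\frac{dK}{\lambda(\rho)},
\end{equation}
with the usual reading for $s=\infty$. Let $1/\theta=1/\theta_0+1/s$. We split the ball at the level $K$ and use H\"older's inequality, \eqref{trunc} and \eqref{Ls}:
\[
\fint_{B_\rho(x_0)}u^\theta dx\le\gamma m^\theta+\gamma\Big(\frac{dK}{\lambda(\rho)}\Big)^\theta F(K)^{\theta/\theta_0}\le\gamma\Big(1+\frac d{\lambda(\rho)}\Big)^\theta m^\theta.
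\]
This is \eqref{new}, and smaller exponents follow from Jensen's inequality. If $p>n$, put $N=e^{(C_0+6)\kappa}m$. When $N\le K$, we have $u\le N$ a.e. in $B_\rho(x_0)$ by \eqref{zero}. When $N>K$, we use \eqref{Ls}. In both cases \eqref{new} holds with $\theta=s$.

\smallskip
(iii) Take $b=0$ in the definitions of $\kappa$, $M$ and $\psi$, and apply Theorem \ref{th1} with $4\rho$ in place of $\rho$, so that $r_0=\rho$. Condition $(\Lambda_s)$ alone allows the choice $M_0(k)=M(k/\rho)$ for $2\rho\le k\le K$. For $p=n$ we have $a_{j0}=1$, so $M_j^*\le M_0$ for every $j$. With $J$ as in (i), choose $k_0=2m$ and $\psi(k_j/\rho)=\psi(k_0/\rho)+jC_0$. Then $k_J\le N$, and \eqref{gauge} follows. For $p>n$ we use only $k_0$ and $k_1$, and obtain \eqref{zero}, which implies \eqref{gauge}. The proof of (ii) is unchanged.\qed

\subsection{Proof of Theorem \ref{th4}}

(i) If $C$ is large, then $s\le1/(C\kappa)$ implies $s\le1$ and $2^{n/s-b}\ge e^{C_0\kappa}$. Put $k_j=e^{C_0\kappa j}m$. Since $m\le K$, the interval $[k_j,k_{j+1}]$ lies in the range \eqref{window} for \emph{every} $j\ge0$, and $I_j(k_j,k_{j+1})=C_0$. Theorem \ref{th1} gives $F(k_J)\le C_02^{-\tau J}$ for all $J$. Hence $F(N)\le\gamma(m/N)^{2\theta_0}$ for all $N\ge m$, where $\theta_0=\tau\log2/(2C_0\kappa)$, and
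\begin{equation}\label{free}
\fint_{B_\rho(x_0)}u^{\theta_0}dx\le\gamma m^{\theta_0}.
\end{equation}
For large $C$ we have $\theta_*\le\theta_0$ and $\gamma^{1/\theta_0}\le e^{C\kappa}$, which proves (i).

\smallskip
(ii) By (i) we may assume $K<m$. We claim that for each $y\in B_\rho(x_0)$ there is a radius $r=r(y)\in[\rho_*,\rho/2]$ with
\begin{equation}\label{low}
\inf_{B_{r/2}(y)}u+r\le K(r).
\end{equation}
Suppose not. Let $\rho_j=2^{-j}\rho$, and let $J$ be the largest index with $\rho_J\ge\rho_*$. For $1\le j\le J$ we have $u+1\ge K(\rho_j)$ a.e. in $B_{\rho_j/2}(y)\setminus B_{\rho_j/4}(y)$. These annuli are disjoint, so
\[
\int_{\rho_*}^\rho\lambda(r)^s\frac{dr}r\le1+\sum_{j=1}^J\lambda(\rho_j)^s\le1+\gamma\int_{B_{2\rho}(x_0)}(u+1)^sdx\le\gamma(1+d^s).
\]
For large $C$ this contradicts the choice of $\rho_*$, and the claim is proved.

Since $B_{8r}(y)\subset\Omega$, inequality \eqref{low} lets us apply \eqref{free} on $B_r(y)$. This gives
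\[
\fint_{B_r(y)}u^{\theta_0}dx\le\gamma K(r)^{\theta_0}\le\gamma\big((\rho/\rho_*)^{n/s}K\big)^{\theta_0}\le\gamma\big((\rho/\rho_*)^{n/s}m\big)^{\theta_0}.
\]
By Besicovitch's theorem, $B_\rho(x_0)$ is covered by a subfamily of these balls with bounded overlap. All of them lie in $B_{2\rho}(x_0)$, and summation gives (ii).

\smallskip
(iii) Let $x_0=0$ and $L=(n+1)/s$. Define a decreasing function $G$, with $G(0)=\infty$, by
\[
G(t)^s=t^{-1/2}+\frac{3^{n+1}}{|B_1|}\int_0^{2\rho}\frac{\lambda(\xi)^s\,d\xi}{(\xi+t/L)^{n+1}}.
\]
Then $|G'(t)|\le LG(t)/t$. If $r\le\rho$ and $t\le Lr$, restricting the integral to $(r,2r)$ shows that $G(t)\ge\lambda(r)|B_r|^{-1/s}$. Consequently,
\[
G(t)<k\le\lambda(r)|B_r|^{-1/s}\quad\text{implies}\quad t>Lr\quad\text{and}\quad|G'(t)|\le k/r.
\]
For $0<\eta<\rho/4$, consider the Lipschitz function
\[
u_\eta(x)=\min\big\{\eta^{-n/s},\,G((|x|-\eta)_+)\big\}.
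\]
If $k\le\lambda(r)|B_r|^{-1/s}$, then $|\nabla u_\eta|\le k/r$ a.e. in $\{u_\eta<k\}$. So \eqref{DG} holds for these levels with $c=\Lambda=1$, and $(\Lambda_s)$ is satisfied with $\mu\equiv1$.

Next, $\inf_{B_{\rho/2}}u_\eta\le G(\rho/4)$, and by Fubini's theorem
\[
\int_{B_{2\rho}}u_\eta^s\,dx\le|B_2|+\int_{B_{2\rho}}G(|x|/2)^sdx\le C(n,s,\rho)\Big(1+\int_0^{2\rho}\lambda(\xi)^s\frac{d\xi}\xi\Big).
\]
On the other hand, $\int_{B_\rho}u_\eta^\theta\,dx\ge|B_1|\eta^{n(1-\theta/s)}$, which tends to infinity as $\eta\to0$ if $\theta>s$.\qed

\subsection{Optimality}\label{sharp}

In the examples below $x_0=0$, $c=1$, $q=p$ and $\kappa=\mu^{1/(p-1)}$. Except in (d), $\delta=0$.

\smallskip
\noindent(a) \emph{The dependence on $\mu$.} Let $\mu$ be arbitrary and $\lambda\equiv1$, and take $M_l(k)=\kappa((\rho/k)^{s_\star})$ for all $l$. Then $M_j^*=M_j$, and the function $\Lambda$ of Theorem \ref{th2} satisfies $(\Lambda_s)$. Let $k_0=\rho$, $k_J=N\ge2\rho$, and let $\Psi$ be the integral in \eqref{gauge} with $m=2\rho$. The interval $[k_0,N]$ can be divided into $J\le1+(\Psi+1)/\varepsilon$ steps as in Theorem \ref{th2}. For $p\le n$ we obtain a function with
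\[
F(N)\ge2^{-n(J+1)}\ge\gamma^{-1}e^{-\gamma\Psi}.
\]
So \eqref{gauge} is optimal for every $\mu$, up to the value of $C$.

For constant $\mu$, take $k_j=e^{\varepsilon\kappa j}\rho$, with $\rho$ chosen so that $k_J=1$. Then $d$ is bounded and
\[
\frac1m\Big(\fint_{B_\rho}u^\theta dx\Big)^{1/\theta}\ge\frac12\,2^{-n(J+1)/\theta}e^{\varepsilon\kappa J}.
\]
Letting $J\to\infty$ shows that no weak Harnack inequality holds for $\theta\ge n/(\varepsilon\kappa)$ when $p\le n$. For any $p$, the case $J=1$ and Jensen's inequality give $(\fint_{B_\rho}u^\theta)^{1/\theta}\ge\frac m2\exp(4^{-n}\varepsilon\kappa)$ for all $\theta>0$. So the power $1/(p-1)$ in the constant of \eqref{new} cannot be lowered.

\smallskip
\noindent(b) \emph{The factor $d/\lambda$.} Let $\mu$ and $\lambda$ be constant, and put $h_l=\lambda|B_{r_l}|^{-1/s}$. Take $M_l=\kappa$ on $(0,h_l]$ and $M_l=\infty$ on $(h_l,\infty)$. Again $(\Lambda_s)$ holds. Since $M_0^*=2^l\kappa$ on $(h_{l-1},h_l]$, we have
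\[
D_0(h_l,\infty)\le2^{-l}\frac n{s\kappa},
\]
which is at most $\varepsilon$ for some $l=l(n,p,s)$. Apply Theorem \ref{th2} with $J=1$, $k_0=h_l$ and $k_1=\bar d\,|B_{2\rho}|^{-1/s}$, where $\bar d/\lambda$ is large and $\rho$ is small. We get a function with $d\le\bar d$ and
\[
\Big(\fint_{B_\rho}u^\theta dx\Big)^{1/\theta}\ge4^{-n/\theta}k_1\ge c(n,p,s,\theta)\,\frac{\bar d}\lambda\,m.
\]
If $s\kappa\ge\gamma$, one may also take $k_0=K-\rho$, with $\rho$ small and $k_1$ arbitrary, because $h_0=\gamma^{1/s}K$. So Theorem \ref{th4}(i) fails without an upper bound on $s\kappa$.

\smallskip
\noindent(c) \emph{Condition $(\lambda_b)$ for $p<n$.} For small $\rho$ and $\eta=\eta(n,p)$, let
\[
u(x)=\min\Big\{1,\ \rho\exp\Big(\eta\,(\rho/|x|)^{\frac{n-p}{p-1}}\Big)\Big\}.
\]
For all $r\ge\rho$ and $k>0$, inequality \eqref{crit} holds with $E=(\eta\frac{n-p}{p-1})^{p-1}$. So \eqref{DG} holds with $\Lambda=1$ for these radii. Put $\lambda(r)=1$ for $r\ge\rho$, and $\lambda(r)=\frac12r|B_r|^{1/s}$ for $r<\rho$. Then $(\Lambda_s)$ imposes nothing for $r<\rho$, and it holds with $\mu\equiv1$ in any domain. Here $\lambda(\rho)=1$, $m\le\gamma\rho$ and $d$ is bounded, while
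\[
F(1)\ge\gamma^{-1}\Big(\log\frac1\rho\Big)^{-\frac{n(p-1)}{n-p}}.
\]
Letting $\rho\to0$, we see that neither \eqref{old} nor \eqref{new} can hold, for any $\theta>0$, with constants independent of $\lambda(\cdot)$.

\smallskip
\noindent(d) \emph{The range of $\delta$.} Let $u=|x|/\rho$ and $A=B_r(y)\cap\{u\le k\}$. From $|A|\le|B_1|(k\rho)^n$ we get $\rho^{-p}\le(k/r)^p(|A|/|B_r|)^{-p/n}$. So \eqref{DG} holds with $\Lambda=1$ and $\delta=p/n$. Here $m=\rho$, while the means of $u$ over $B_\rho$ do not depend on $\rho$. Thus the condition $\delta<p/n$ is necessary.

\section{Applications of Theorem \ref{th1}}\label{appl}

Let $\varPhi(x,v)$ be positive for $v>0$ and zero for $v=0$, and let $v^{-p}\varPhi(x,v)$ be non-decreasing in $v$. Let $u\ge0$ belong to $W^{1,p}_{loc}(\Omega)$ and satisfy the Caccioppoli inequality
\[
\int_{B_{(1-\sigma)r}(y)}\varPhi(x,|\nabla(u-k)_-|)\,dx\le\frac{c_1}{\sigma^q}\int_{B_r(y)}\varPhi\Big(x,\frac{(u-k)_-}r\Big)dx
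\]
for all $B_{8r}(y)\subset\Omega$, $k>0$ and $0<\sigma<1$. This is the case for non-negative minimizers of functionals with generalized Orlicz growth. As in \cite[Example 4.1]{CHS}, we use the inequality $\varPhi(x,t)(v/t)^p\le\varPhi(x,t)+\varPhi(x,v)$ with $t=k/r$ and $v=|\nabla u|$. It shows that $u\in DG^-_{p,\Lambda}(\Omega)$ with $c=c_1+1$, $\delta=0$ and
\[
\Lambda(y,r,k)=\frac{\sup_{B_r(y)}\varPhi(\cdot,k/r)}{\inf_{B_r(y)}\varPhi(\cdot,k/r)}.
\]

\noindent The first example is the usual non-logarithmic condition. It is explained in the introduction of \cite{CHS} why the clustering argument does not give a weak Harnack inequality under it.

\begin{example}
Suppose that $0\le u\le1$ and that $\Lambda(y,r,k)\le\mu(r)$ for $r\le k\le1$, where $\mu\ge1$ is any non-increasing function. Let $\rho\le1$, $\kappa=\mu(\rho^2/4)^{1/(p-1)}$ and $k_j=e^{C_0\kappa j}m$. If $k_J\le1$, then $2^J\le1/\rho$, so $r_j\ge\rho^2/4$ for $j\le J$. For these $j$ we may take $M_j=\kappa$ on $[\rho,1]$. Theorem \ref{th1} and integration over the levels give
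\[
\Big(\fint_{B_\rho(x_0)}u^\theta dx\Big)^{1/\theta}\le e^{\gamma\kappa}\Big\{\inf_{B_{\rho/2}(x_0)}u+\rho\Big\},\qquad\theta=\frac1{\gamma\kappa}.
\]
When $\mu$ is a power of a logarithm or of an iterated logarithm, $\mu(\rho^2/4)$ is comparable to $\mu(\rho)$.
\end{example}

\begin{example}
Let $\varPhi=v^{p(x)}$ with $p\le p(x)\le q$, and let $\varpi(r)$ be the supremum of the oscillation of $p(\cdot)$ over balls of radius $r$. Assume the Zhikov-type condition
\[
r^{-\varpi(r)}\le A\log^{p-1}(e/r)\qquad\text{for }0<r\le1.
\]
For $r\le k\le1$ we have $\Lambda\le(k/r)^{\varpi(r/k)}\le A\log^{p-1}(ek/r)$. So $(\Lambda_\infty)$ holds with $\lambda\equiv1$. Theorem \ref{th3}(i) gives, with no bound on $u$,
\[
\frac{|B_\rho(x_0)\cap\{u\ge N\}|}{|B_\rho|}\le C\Big(\frac{\log(em/\rho)}{\log(eN/\rho)}\Big)^{\eta}\qquad\text{for }m\le N\le1,
\]
where $\eta=C^{-1}A^{-1/(p-1)}$. For this $\mu$, the right-hand side of \eqref{old} tends to infinity as $\rho\to0$.
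\end{example}

\begin{example}
Let $\varPhi=v^p+a(x)v^q$, where $a\ge0$, $\osc_{B_r}a\le Ar^\alpha\log^L(e/r)$, $L\ge0$ and $0<q-p<\alpha\le1$. Then $\Lambda\le1+(k/r)^{q-p}\osc_{B_r}a$. For small radii, conditions $(\Lambda_s)$ and $(\lambda_1)$ therefore hold with
\[
s=\frac{n(q-p)}{\alpha+p-q},\qquad\mu\equiv2,\qquad\lambda(r)=\lambda_0\Big(\log\frac er\Big)^{-\frac L{q-p}},
\]
where $\lambda_0>0$ is small. Theorem \ref{th4} applies when $q-p$ is so small compared with $\alpha$ that $s\le\theta_*$. By part (i), the weak Harnack inequality then holds with a constant independent of $u$ on every small ball on which $m\le K(\rho)$. By part (ii), the exponent $\theta_*$ is attained on all small balls if $nL\le\alpha+p-q$.
\end{example}

\end{document}
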